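# Regular Languages with NC⁰ Proof Systems: Algebraic Characterizations and a Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** An NC⁰ proof system for a language is a family of constant-depth circuits of bounded fan-in whose outputs are exactly the words of the language. Beyersdorff et al. asked which regular languages have such systems. Krebs, Limaye, Mahajan and Sreenivasaiah conjectured an answer in terms of strongly connected automata.

We refute this conjecture and replace it by a decidable condition on the syntactic morphism. The condition characterizes the regular languages with an NC⁰ proof system in which all but constantly many inputs have bounded fan-out. For languages of dot-depth one or definable in two-variable logic, it is exact without any restriction on fan-out. Finally, we show that the unrestricted problem for arbitrary regular languages contains the question whether CC⁰ = ACC⁰.

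## 1 Introduction

Following Cook and Reckhow [5], a proof system for a language $L$ is an efficiently computable function with range $L$. Its input is a proof and its output is the word being proved. Very weak functions can have complicated ranges. Cryan and Miltersen [6] showed that the range can be NP-complete even for a function in NC⁰, where each output bit reads constantly many input bits.

Beyersdorff et al. [4] began the systematic study of NC⁰ proof systems. They found that the simple regular language $0^*10^*$ has none, and raised the question we study:

> *Which regular languages have NC⁰ proof systems?*

Two general upper bounds are known. Every language accepted by a strongly connected nondeterministic automaton has an NC⁰ proof system [4]. Every regular language has a proof system of depth $O(\log\log n)$, as shown by Krebs, Limaye, Mahajan and Sreenivasaiah [11]. The latter authors proposed that the first result is essentially complete.

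**Conjecture** ([11, Section 3]). *A regular language has an NC⁰ proof system if and only if it is a finite union of languages $uKv$, where $u,v$ are words and $K$ is accepted by a strongly connected automaton.*

**Theorem 1.** *The conjecture is false, even over a binary alphabet.*

The counterexample (Section 3) detects errors in one part of a proof and reports them in a distant part of the output. We capture this mechanism by a property that we call *having idempotent echoes*. Roughly, a factor with pumpable surroundings can be repeated on either side, inside a product of idempotents, without leaving the language. The property is decidable from the syntactic morphism.

We say that a proof system has *bounded fan-out* if all but constantly many input bits are read by constantly many outputs. This model covers every language of the conjectured form, as well as our counterexample. We determine its regular languages exactly (Section 4).

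**Theorem 2.** *A regular language has an NC⁰ proof system of bounded fan-out if and only if it has idempotent echoes.*

For a large class of languages the restriction on fan-out can be dropped (Section 5). The class contains all languages of dot-depth one and all languages definable in $\mathrm{FO}^2[<,+1]$.

**Theorem 3.** *A regular language that is locally in $\mathbf{DA}$ has an NC⁰ proof system if and only if it has idempotent echoes.*

In general, large fan-out does add power. For a finite group $G$ with identity $1$, let $\pi\colon(G\cup\{\#\})^*\to G$ multiply the letters of a word, ignoring $\#$. Consider the regular language
$$L_G=1^*\#1^*\ \cup\ \{w:\pi(w)\neq1\}.$$

**Theorem 4.** *The language $L_G$ has an NC⁰ proof system if and only if OR has polynomial-length programs of constant locality over $G$. In particular:*

1. *it has one if $G$ is not solvable;*
2. *it has none if $G$ is nilpotent;*
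3. *it has one for some solvable $G$ if and only if* CC⁰ = ACC⁰.

The separation of CC⁰ from ACC⁰ was conjectured by Barrington, Straubing and Thérien [3] and, to our knowledge, remains open; see [12] for recent work. We do not characterize all regular languages under unrestricted fan-out. Theorem 4 (Section 6) shows that classifying even the languages $L_G$ would settle that conjecture.

Our upper bounds build on the local repair of automaton runs from [4]. Reporting errors in another part of the output was used in [11] for a non-regular language, to prove non-closure under quotients. Our lower bounds combine proofs of different words along a sunflower. Filmus, Leigh, Riazanov and Sokolov [9] used sunflowers in a related way to prove sampling lower bounds for words of weight one.

## 2 Preliminaries

### 2.1 Proof systems

Let $\Sigma$ be a finite alphabet and $[n]=\{1,\dots,n\}$. A map $C\colon\{0,1\}^m\to\Sigma^n$ is *$c$-local* if each output letter is a function of at most $c$ input bits, which it is said to *read*. An *NC⁰ proof system* for $L$ consists of a constant $c$ and, for each $n\ge1$ with $L\cap\Sigma^n\ne\emptyset$, a $c$-local map $C_n$ with range $L\cap\Sigma^n$. No uniformity is assumed.

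The system has *bounded fan-out* if $c$ can be chosen so that, for each $n$, all but at most $c$ input bits are read by at most $c$ output letters. The exceptional bits are needed even for $0^*\cup1^*$.

We freely use inputs from fixed finite sets, encoded surjectively by constantly many bits. All constants may depend on $L$.

**Fact 5.** *Suppose that each nonempty set $L\cap\Sigma^n$ is the union of the ranges of $O(1)$ maps that are $O(1)$-local. Then $L$ has an NC⁰ proof system. If the maps have bounded fan-out, so does the system.*

*Proof.* Give the maps disjoint inputs, and select one of them by constantly many further bits. ∎

In particular, lengths below any fixed bound can be handled by constant maps.

### 2.2 Monoids

See [16] for background. For a regular language $L$, let $\eta\colon\Sigma^*\to M$ be its syntactic morphism and let $P=\eta(L)$, so that $L=\eta^{-1}(P)$. We call $\eta(w)$ the *value* of $w$. Fix $\omega\ge1$ such that $x^\omega$ is idempotent for all $x\in M$.

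The subsets of $M$ form a finite monoid, so there is an $s\geq1$ with $\eta(\Sigma^s)=\eta(\Sigma^{2s})$. The set $S=\eta(\Sigma^s)$ is the *stable semigroup*. A *block* is a word of length $s$. Every nonempty sequence of blocks has its value in $S$, and every element of $S$ is the value of a single block.

Put $S^1=S\cup\{1\}$. For $x,y\in S$, write $x\le_{\mathcal J}y$ if $x\in S^1yS^1$. For an idempotent $f\in S$, the set $fSf$ is a monoid with identity $f$. We use the following standard property of finite semigroups.

**Fact 6** ([16, Chapter V]). *If $y\le_{\mathcal J}xy$, then $y\in S^1xy$. If $x\le_{\mathcal J}xy$, then $x\in xyS^1$.*

### 2.3 Ramsey's theorem

We need two well-known consequences of Ramsey's theorem. The second is a form of the Paris–Harrington principle [15].

**Lemma 7.**

1. *For every $r\ge2$ there is an $R$ with the following property. Every concatenation of $R$ pieces, each a nonempty sequence of blocks, has $r$ adjacent nonempty factors that consist of whole pieces and have the same idempotent value.*
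2. *For every $\kappa$ and every function $\phi\colon\mathbb N\to\mathbb N$ there is an $N$ such that every $\kappa$-colouring of the pairs of $[N]$ has a nonempty homogeneous set $H$ with $|H|\ge\phi(\min H)$.*

*Proof.* For (1), colour each pair of piece boundaries by the value of the factor between them, and take a homogeneous set of size $r+1$.

If (2) failed for all $N$, Kőnig's lemma would give a colouring of the pairs of positive integers with no such finite set $H$. But any sufficiently long initial segment of an infinite homogeneous set is such a set. ∎

## 3 Strongly connected automata

An automaton is *strongly connected* if each state is reachable from every other. If such an automaton accepts $z$, some word $g$ leads from the last state of an accepting run back to its first state. The automaton then accepts $(zg)^kz$ for all $k\ge0$.

**Theorem 1 (restated).** *Let $\Sigma=\{0,1,2\}$ and $L_0=\Sigma^*\setminus0^*1\Sigma^*10^*$. Let $h$ be any injective morphism that maps all letters to words of the same length. Then $h(L_0)$ has an NC⁰ proof system but is not of the conjectured form.*

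A *switch* of length $r$ is a bit string $y_0\cdots y_r$ in which $y_0=0$ and $y_r=1$ are fixed and the other bits are inputs. It *rises* at $j\in[r]$ if $y_{j-1}y_j=01$, and *falls* at $j$ if $y_{j-1}y_j=10$. A switch without falls rises exactly once, and this can happen at any $j$.

*Proof.* For the upper bound it suffices to treat $L_0$, since $h$ can be applied to each output letter. We have
$$L_0=0^*\ \cup\ 0^*2\Sigma^*\ \cup\ \Sigma^*20^*\ \cup\ 0^*10^*.$$
The second language has a strongly connected automaton with two states. The initial state loops on $0$ and moves to the final state on $2$, and the final state moves to both states on every letter. So this language and its reversal have NC⁰ proof systems [4].

By Fact 5, it remains to cover $0^*10^*$ by local maps with range inside $L_0$. Split the $n$ positions into a left and a right half, and choose one half $H$. Take a switch of length $|H|$. The $j$-th position of $H$ outputs $1$ if the switch rises at $j$. The $j$-th position of the other half outputs $2$ if it falls at $j$. Falls occur only at $j<|H|$, so these positions exist. All other outputs are $0$.

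Without falls, we obtain exactly the words of $0^*10^*$ whose $1$ lies in $H$. With a fall, the first or the last nonzero letter is $2$, so the output is in $L_0$. The two choices of $H$ cover $0^*10^*$.

Now suppose that $h(L_0)=\bigcup_i u_iK_iv_i$ as in the conjecture, and let $m$ exceed all $|u_i|$ and $|v_i|$. Write $h(0^m10^m)=u_izv_i$ with $z\in K_i$. For some $g$, the word $u_izgzv_i$ belongs to $h(L_0)$. It has the prefix $h(0^m1)$ and the suffix $h(10^m)$, and these do not overlap. Its preimage therefore lies in $0^*1\Sigma^*10^*$, a contradiction. ∎

Krebs et al. [11] also asked whether it is decidable if a given regular language has a strongly connected automaton. The state-merging argument behind the universal automaton [13] shows that it is.

**Proposition 8.** *If $L$ has a complete deterministic automaton with $k$ states and also a strongly connected automaton, then it has a strongly connected automaton with at most $2^k$ states.*

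*Proof.* For a state $q$ of the strongly connected automaton, let $Z(q)$ be the set of deterministic states that accept every word accepted from $q$. A transition from $q$ to $q'$ on $a$ implies $Z(q)\cdot a\subseteq Z(q')$. If $q$ is initial, then $Z(q)$ contains the deterministic initial state. If $q$ is final, then $Z(q)$ contains only final states. Hence merging states with equal sets $Z(q)$ preserves the language. It also preserves strong connectivity. ∎

## 4 The regular languages with proof systems of bounded fan-out

**Theorem 2 (restated).** *A regular language has an NC⁰ proof system of bounded fan-out if and only if it has idempotent echoes.*

We first define the condition, then construct proof systems from it, and finally prove that it is necessary.

### 4.1 Echoes

**Definition 9.** A *frame* is a tuple $(u,e,p,f,v)\in S^4\times M$ in which $e$ and $f$ are idempotent and
$$u=ue,\qquad p=epf,\qquad v=fv,\qquad upv\in P.$$

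- A *right echo* of the frame is an element $t\in fSf$ with $t\le_{\mathcal J}p$ and $uptv\in P$.
- A *left echo* is an element $t\in eSe$ with $t\le_{\mathcal J}p$ and $utpv\in P$.

The language *has echoes* if every frame has a right and a left echo. It *has idempotent echoes* if these can always be chosen as products of idempotents of $fSf$ and of $eSe$, respectively.

Both properties are decidable by exhaustive search in $M$.

Given a frame, we write $U,E,X,F$ for blocks with values $u,e,p,f$, and $V$ for a word with value $v$. Thus $UE^aXF^bV\in L$ for all $a,b\ge0$.

**Example 10.** The language $0^*10^*$ does not have echoes. Let $u,e,f,v$ be the identity and let $p$ be the value of the letter $1$. Any echo would insert a second occurrence of that letter.

**Example 11.** Every language $\bigcup_i u_iK_iv_i$ of the conjectured form has idempotent echoes. Given a frame and a large $m$, write
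$$UE^mXF^mV=u_i\,z_1Xz_2\,v_i,\qquad z_1Xz_2\in K_i,$$
where $z_1$ ends with $E$ and $z_2$ begins with $F$. By strong connectivity, there is a word $g$ such that we may insert $(z_2gz_1X)^{s\omega}$ after $X$, or $(Xz_2gz_1)^{s\omega}$ before $X$. The values of these words are idempotent, and they are a right and a left echo.

### 4.2 Constructing proof systems from idempotent echoes

Put $k=|S|$. By iterating echoes, we find one element that can absorb repeated copies of the factors on both of its sides.

**Lemma 12.** *Let $L$ have idempotent echoes. Let $e,f,h\in S$ be idempotent, and let $u\in Se$, $p\in eSf$, $q\in fSh$ and $v\in hM$ satisfy $upqv\in P$. Then there are idempotents $e_1,\dots,e_k\in fSf$ and elements $g,g'\in S$ such that $t=e_1\cdots e_k$ satisfies*
$$uptqv\in P,\qquad gpt=t,\qquad tqg'=t.$$

*Proof.* Let $T$ be the set of products of idempotents of $fSf$, and let $T_0=\{t\in T:uptqv\in P\}$. This set contains $f$. Choose a $\le_{\mathcal J}$-minimal element $t$ of $T_0$.

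The frame $(u,e,pt,f,qv)$ has a right echo $t_1\in T$. Then $tt_1\in T_0$ and
$$tt_1\le_{\mathcal J}t_1\le_{\mathcal J}pt\le_{\mathcal J}t.$$
Minimality gives $t\le_{\mathcal J}tt_1\le_{\mathcal J}pt$. By Fact 6, $t=g_0pt$ for some $g_0\in S^1$. Since $ft=t$, we can take $g=fg_0$.

Likewise, the frame $(up,f,tq,h,v)$ has a left echo $t_2\in T$. Now $t_2t\in T_0$ and $t_2t\le_{\mathcal J}tq\le_{\mathcal J}t$. Hence $t\le_{\mathcal J}tq$, and Fact 6 yields $g'$ in the same way.

In a shortest expression of $t$ as a product of idempotents of $fSf$, the nonempty prefixes have distinct values. So there are at most $k$ factors, and we pad with copies of $f$. ∎

Next we describe how to repair a sequence of blocks locally. Let $\sigma\in S$. A *$\sigma$-certificate* of length $\ell\geq1$ consists of blocks $Y_1,\dots,Y_\ell$ and pairs $(a_j,b_j)\in S^1\times S^1$ with $a_jb_j=\sigma$, for $0\le j\le\ell$. We fix $(a_0,b_0)=(1,\sigma)$ and $(a_\ell,b_\ell)=(\sigma,1)$. The blocks and the remaining pairs are independent inputs.

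An index $j\in[\ell]$ is *faulty* if $a_{j-1}\eta(Y_j)\ne a_j$. Every sequence of blocks with value $\sigma$ has a certificate without faults, given by the true values of its prefixes and suffixes.

To *patch* index $j$ with $g\in S$ means to replace $Y_j$ by a fixed block of value $b_{j-1}ga_j$. Such a block exists because this value lies in $S$.

**Lemma 13.** *Suppose that $d$ indices of a $\sigma$-certificate are patched with $g$, and that they include all faulty indices. Then the resulting word has value $(\sigma g)^d\sigma$.*

*Proof.* We show by induction that the first $j$ blocks have value $(\sigma g)^{d_j}a_j$, where $d_j$ counts the patches among them. At an unpatched index we have $a_{j-1}\eta(Y_j)=a_j$. At a patched index we have $a_{j-1}b_{j-1}ga_j=\sigma ga_j$. ∎

**Lemma 14.** *If $L$ has idempotent echoes, it has an NC⁰ proof system of bounded fan-out.*

*Proof.* Take $R$ from Lemma 7(1) for $r=k+2$. View a word of length $n$ as $N$ blocks followed by fewer than $s$ letters. We may assume $N\ge4R$.

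*Layouts.* Let $w\in L\cap\Sigma^n$. Among its first $R$ blocks there are two adjacent factors with the same idempotent value $e$. Cut between them. This gives a prefix of bounded length with value $u\in Se$. Symmetrically, the last $R$ blocks give an idempotent $h$ and a suffix of bounded length with value $v\in hM$. The suffix includes the leftover letters.

Divide the $N-2R$ middle blocks, in a fixed way, into $R$ pieces of at least $N/(4R)$ blocks each. Lemma 7(1) gives $k+2$ adjacent factors with the same idempotent value $f$. Call the inner $k$ of them *zones*. Thus $w$ consists of
$$\text{prefix},\quad\text{left segment},\quad\text{zones }1,\dots,k,\quad\text{right segment},\quad\text{suffix}.$$
The left segment begins with a factor of value $e$ and ends with one of value $f$, so its value $p$ lies in $eSf$. Similarly, the right segment has a value $q\in fSh$. Moreover, $upqv=\eta(w)\in P$.

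The *layout* of $w$ records the prefix, the suffix, the cuts, and $e,p,f,q,h$. The number of layouts is bounded independently of $n$. By Fact 5, it suffices to construct one map for each layout that occurs, with range inside $L$ and containing all words of that layout.

*The map.* Fix a layout and take $t=e_1\cdots e_k$, $g$ and $g'$ from Lemma 12. The input consists of a $p$-certificate for the left segment, an $f$-certificate for each zone, and a $q$-certificate for the right segment.

Assign to each index of these certificates one *monitor* index in every zone. Each zone has at least $N/(4R)$ blocks, so we can arrange that each monitor serves at most $4R$ indices.

The map outputs the fixed prefix, the blocks of the certificates, and the fixed suffix. It patches every index that is faulty or monitors a faulty index. It patches with $g$ in the left segment, with $e_i$ in zone $i$, and with $g'$ in the right segment.

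Each output block reads constantly many inputs. Each input affects at most two indices and their monitors. So the map is $O(1)$-local and has bounded fan-out.

*Correctness.* If there are no faults, nothing is patched and the output has value $upqv\in P$. Every word of the layout arises in this way.

If there is a fault, every zone contains a patch. By Lemma 13, zone $i$ then has value $(fe_i)^{d_i}f=e_i$, where $d_i\ge1$. For some $d,d'\ge0$, the whole output has value
$$u\cdot p(gp)^d\cdot t\cdot(qg')^{d'}q\cdot v=uptqv\in P.\qquad∎$$

### 4.3 Lower bound for languages without idempotent echoes

The proof has two steps. First we show that any NC⁰ proof system can be forced to output extra copies of $X$ while a whole prefix stays unchanged. This yields echoes. We then use bounded fan-out to factor an echo into idempotents.

Fix a $c$-local proof system for $L$ and a frame, and put $d=c(s+|V|)$.

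**Lemma 15.** *For every $r\geq1$ there are numbers $i\le N$, a set $I\subseteq\{i+1,\dots,N\}$ of size $r$, pairwise disjoint sets $Q_j$ $(j\in I)$ of at most $d$ input bits, and inputs $x_A$ $(A\subseteq I)$, such that the following hold for $n=s(N+1)+|V|$.*

1. *The input $x_A$ agrees with $x_{\{j\}}$ on $Q_j$ for each $j\in A$, and with $x_\emptyset$ on all other bits.*
2. *$C_n(x_A)=UE^{i-1}X\,W_A\,V$, where $W_A$ consists of blocks numbered $i+1,\dots,N$.*
3. *$W_\emptyset=F^{N-i}$, and block $j$ of $W_A$ is $X$ for every $j\in A$.*

*Proof.* Let $N$ be large. For each $j\in[N]$, choose an input $y_j$ with
$$C_n(y_j)=UE^{j-1}XF^{N-j}V.$$
Number the blocks between $U$ and $V$ from $1$ to $N$. Let $D_j$ be the set of bits read by block $j$, and let $D_0$ be the set of bits read by the positions of $U$ and $V$. All these sets have size at most $d$. List each in increasing order.

Colour a pair $j<j'$ of $[N]$ by the list of values of $y_j$ on $D_j$, the list of values of $y_{j'}$ on $D_{j'}$, and the set $\{(a,b):D_j[a]=D_{j'}[b]\}$. The number of colours depends only on $d$. By Lemma 7(2), for a suitable $N$ there is a homogeneous set $H$ whose minimum $i$ satisfies
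$$|H|\ge d(i+1)+r+3.$$

Since $|H|\ge3$, all members of $H$ have the same list of values. Suppose that $(a,b)$ belongs to the common equality pattern, and take $j<j'<j''$ in $H$. Then
$$D_{j'}[a]=D_{j''}[b]=D_j[a]=D_{j'}[b],$$
so $a=b$. Hence the sets $D_j$ with $j\in H$ form a sunflower: any two intersect in the same set $K$. Each bit of $K$ has the same place in all their lists, so the inputs $y_j$ with $j\in H$ agree on $K$.

The sets $Q_j=D_j\setminus K$ with $j\in H$ are pairwise disjoint. At most $d(i+1)$ of them meet $D_0\cup\dots\cup D_i$. Let $I$ consist of $r$ members $j>i$ of $H$ for which $Q_j$ avoids this union.

Obtain $x_A$ from $y_i$ by copying $y_j$ on $Q_j$, for each $j\in A$. Then $x_A$ agrees with $y_i$ on $D_0\cup\dots\cup D_i$, and with $y_j$ on $D_j$ for $j\in A$. All three claims follow. ∎

**Corollary 16.** *Every regular language with an NC⁰ proof system has echoes.*

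*Proof.* Put $t_A=f\eta(W_A)f$. The word $C_n(x_A)\in L$ has value $upt_Av$. If $A\neq\emptyset$, then $W_A$ contains the block $X$, so $t_A\le_{\mathcal J}p$. Thus $t_A$ is a right echo.

For a left echo, number the blocks from right to left in the proof of Lemma 15. The outputs then have the form $UW_AXF^{i-1}V$ with $W_\emptyset=E^{N-i}$, and we use $e\eta(W_A)e$. ∎

The second step uses the structure of homogeneous families of disjoint subsets of a line. This structure is known from the Ramsey theory of ordered matchings [7], and we include the short argument.

**Lemma 17.** *If $L$ has an NC⁰ proof system of bounded fan-out, it has idempotent echoes.*

*Proof.* We treat right echoes; left echoes are symmetric. Let $c$ also witness bounded fan-out, and apply Lemma 15 with a large $r$. We find a nonempty $A$ for which $t_A$ is a product of idempotents of $fSf$.

*Separating the changes.* Discard the at most $c$ indices $j$ for which $Q_j$ contains an exceptional bit. For each remaining $j$, let $O_j$ consist of $j$ and the numbers of all blocks that read a bit of $Q_j$. By the choice of $I$, we have $O_j\subseteq\{i+1,\dots,N\}$.

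Each $O_j$ has at most $cd+1$ elements, and each block belongs to at most $d+1$ of these sets. So each $O_j$ meets or is adjacent to only boundedly many others. As $r$ grows, a greedy choice gives arbitrarily large sets $I'\subseteq I$ whose sets $O_j$ are pairwise disjoint and non-adjacent.

For $A\subseteq I'$, the word $W_A$ agrees with $W_{\{j\}}$ on $O_j$ for each $j\in A$. All its other blocks are $F$. Call a maximal interval of $O_j$ a *spot* of $j$. Its *weight* is $f\eta(Y)f$, where $Y$ is the content of that interval in $W_{\{j\}}$. Distinct spots are separated by at least one block $F$. Therefore $t_A$ is the product, from left to right, of the weights of all spots of members of $A$.

*Ordering the spots.* Let $m\ge cd+3$ be a multiple of $\omega$. Colour each pair $j<j'$ in $I'$ by its two sequences of weights and by the way its spots interleave. For large $r$, Ramsey's theorem gives a homogeneous set $A$ of size $m$. Rename its members $1,\dots,m$ in order.

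All members have the same weights $z_1,\dots,z_\ell$, where $\ell\le cd+1\le m$. Let $\rho_j(a)$ be the position of the $a$-th spot of $j$. By homogeneity, $j\mapsto\rho_j(a)$ is monotone for each $a$.

Call $a$ and $a+1$ *linked* if $\rho_{j'}(a+1)<\rho_j(a)$ for some $j,j'$, which are necessarily distinct. If they are not linked, then all spots numbered at most $a$ precede all other spots. So $t_A$ is a product with one factor for each maximal interval $[a,b]$ of linked numbers.

Suppose that a link between $a$ and $a+1$ is witnessed by some $j'<j$. Then homogeneity gives
$$\rho_{j'}(a)<\rho_{j'}(a+1)<\rho_j(a)<\rho_j(a+1)\qquad\text{for all }j'<j.$$
Both position sequences therefore increase. If the link is witnessed by some $j'>j$, both decrease. Consecutive links share a sequence, so all sequences of an interval $[a,b]$ have the same direction.

Assume that they increase; the other case is symmetric. If $b>a$, then
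$$\rho_1(b)<\rho_2(b-1)<\dots<\rho_{b-a+1}(a).$$
By homogeneity, $\rho_{j'}(b)<\rho_j(a)$ for all $j'<j$. This also holds if $a=b$. So the spots $a,\dots,b$ of member $1$ come first, followed by those of member $2$, and so on. The interval contributes the factor $(z_a\cdots z_b)^m$, which is an idempotent of $fSf$. ∎

Theorem 2 follows from Lemmas 14 and 17.

## 5 Unrestricted fan-out for languages locally in DA

An element $t$ of a monoid is *regular* if $t=t\gamma t$ for some $\gamma$ in that monoid. The class $\mathbf{DA}$ consists of the finite monoids whose regular elements are all idempotent. A language is *locally in $\mathbf{DA}$* if $f\eta(\Sigma^+)f\in\mathbf{DA}$ for every idempotent $f\in\eta(\Sigma^+)$. This holds for all languages definable in $\mathrm{FO}^2[<,+1]$ [17] and all languages of dot-depth one [10].

**Theorem 3 (restated).** *A regular language that is locally in $\mathbf{DA}$ has an NC⁰ proof system if and only if it has idempotent echoes.*

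Corollary 16 does not assume bounded fan-out. It remains to close the gap between the two kinds of echoes, which we do algebraically.

**Lemma 18.** *If $L$ has echoes, then every frame has a right echo that is regular in $fSf$ and a left echo that is regular in $eSe$.*

*Proof.* Choose a $\le_{\mathcal J}$-minimal right echo $t$ of $(u,e,p,f,v)$. Let $t_1$ be a right echo of the frame $(u,e,pt,f,v)$. Then $tt_1$ is a right echo of the original frame. By minimality and Fact 6, $t=tt_1a$ for some $a\in S^1$.

Since $t_1\le_{\mathcal J}pt$, we can write $t_1=btb'$ with $b\in S$ and $b'\in S^1$. Thus
$$t=(tb)\,t\,(b'a)=(tb)^\omega\,t\,(b'a)^\omega.$$
As $(tb)^\omega$ is idempotent, it follows that $t=(tb)^\omega t$. So $t=t\gamma t$ for some $\gamma\in S$, and we may replace $\gamma$ by $f\gamma f$. Left echoes are symmetric. ∎

*Proof of Theorem 3.* The "if" direction is Lemma 14. Conversely, an NC⁰ proof system yields regular echoes by Corollary 16 and Lemma 18. These are idempotent because $L$ is locally in $\mathbf{DA}$. ∎

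The same proof applies whenever, for each idempotent $f\in S$, every regular element of $fSf$ is a product of idempotents of $fSf$.

## 6 Unrestricted fan-out for languages built from groups

A *$c$-local program* of length $\ell$ over a finite group $G$ is a sequence of maps $\varphi_1,\dots,\varphi_\ell\colon\{0,1\}^m\to G$, each depending on at most $c$ variables. It *computes OR* if
$$\varphi_1(z)\cdots\varphi_\ell(z)=1\iff z=0^m.$$
Recall that $L_G=1^*\#1^*\cup\{w:\pi(w)\ne1\}$.

**Theorem 4 (restated, main claim).** *The language $L_G$ has an NC⁰ proof system if and only if, for some constant $c$, OR on $m$ variables has $c$-local programs of length $m^{O(1)}$ over $G$.*

We prove the two directions and then derive the three consequences.

### 6.1 From programs to proof systems

Large fan-out lets us describe the position of $\#$ by $d$ switches of length about $n^{1/d}$. This leaves so few possible errors that a polynomial-length program can check all of them inside the output.

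**Lemma 19.** *If OR has $c$-local programs of polynomial length over $G$, then $L_G$ has an NC⁰ proof system.*

*Proof.* We first normalize the programs. Put $h_j=\varphi_1(0^m)\cdots\varphi_j(0^m)$, so that $h_0=h_\ell=1$, and replace $\varphi_j$ by $h_{j-1}\varphi_jh_j^{-1}$. The product is unchanged, and now $\varphi_j(0^m)=1$ for every $j$.

We use Fact 5. For each $g\ne1$, the words with $\pi(w)=g$ are the range of the following local map. Its inputs are $g_1,\dots,g_{n-1}\in G$ and one extra bit per position. With $g_0=1$ and $g_n=g$, position $j$ outputs $g_{j-1}^{-1}g_j$. If this element is $1$, the extra bit chooses between the letters $1$ and $\#$.

It remains to cover the words of $1^*\#1^*$ whose $\#$ lies in a given half $H$ of the positions. Choose an integer $a\geq1$ such that the programs have length at most $m^a$ for $m\ge2$. Put $d=a+1$ and $r=\lceil n^{1/d}\rceil$. Since $n\le r^d\le2^dn$, there is a surjection $\lambda\colon[r]^d\to H$ whose fibres have bounded size.

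The input consists of $d$ switches of length $r$. A position $i\in H$ outputs $\#$ if there is a tuple $(j_1,\dots,j_d)\in\lambda^{-1}(i)$ such that switch $b$ rises at $j_b$ for every $b\in[d]$. Otherwise it outputs $1$.

Let $z\in\{0,1\}^{dr}$ indicate the falls of the switches. The program for OR on $dr$ variables has length $\ell=O(n^{a/(a+1)})$, so for large $n$ it fits into the other half. There we output $\varphi_1(z),\dots,\varphi_\ell(z)$, padded with the letter $1$. Every output letter reads constantly many input bits.

If no switch falls, the output lies in $1^*\#1^*$, and each position of $H$ can carry the $\#$. If some switch falls, the product of the output differs from $1$, so the output again lies in $L_G$. ∎

### 6.2 From proof systems to programs

**Lemma 20.** *If $L_G$ has a $c$-local proof system, then OR on $m$ variables has a $c$-local program of length $O(m^{c+1})$ over $G$.*

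*Proof.* The sunflower lemma [8] states that among more than $k!\,b^k$ distinct sets of size $k$, there are $b+1$ whose pairwise intersections all coincide. Put
$$n=(c+1)!\,(2^cm)^{c+1}+1.$$
For $j\in[n]$, let $y_j$ be an input with $C_n(y_j)=1^{j-1}\#1^{n-j}$, and let $D_j$ be the set of bits read by position $j$.

Pad each $D_j$ with private dummy elements to size $c+1$ and apply the sunflower lemma. We obtain $2^cm+1$ indices whose sets $D_j$ pairwise intersect in the same set $K$, with $|K|\le c$. Among these are indices $j_0,\dots,j_m$ whose inputs $y_{j_b}$ agree on $K$.

For $z\in\{0,1\}^m$, obtain $x_z$ from $y_{j_0}$ by copying $y_{j_b}$ on $D_{j_b}\setminus K$ whenever $z_b=1$. Let $\varphi_j(z)$ be the image under $\pi$ of the $j$-th letter of $C_n(x_z)$. Each bit of $x_z$ depends on at most one variable, so this is a $c$-local program of length $n$.

For $z=0^m$ its product is $1$. For any other $z$, the word $C_n(x_z)$ has $\#$ at position $j_0$ and at another position $j_b$. It belongs to $L_G$, so its product differs from $1$. ∎

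### 6.3 Non-solvable, nilpotent and solvable groups

*Proof of items 1–3 of Theorem 4.*

(1) Let $G$ be non-solvable. By Barrington's theorem [1], every function in NC¹ has $1$-local programs of polynomial length over $G$ whose product is $1$ exactly on the inputs where the function is $0$. This applies to OR.

(2) We use a standard degree argument; compare [2, 3]. A nilpotent group is a direct product of $p$-groups, and each finite $p$-group embeds in a group of upper unitriangular matrices over $\mathbb F_p$. In dimension $k$, a product of $k$ strictly upper triangular matrices vanishes. So each matrix entry of the product of a $c$-local program is a multilinear polynomial in $z$ of degree at most $ck$.

The product is thus determined by boundedly many polynomials, over fields $\mathbb F_p$ with $p$ dividing $|G|$. Their degrees are at most some $\Delta$ that does not depend on $m$ or on the length of the program.

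For large $m$, Ramsey's theorem gives a set $A$ of $|G|\cdot\Delta!$ variables on which the coefficients of each polynomial depend only on the degree of the monomial. For $1\le j\le\Delta$, the number
$$\binom{|A|}{j}=\frac{|A|}{j}\binom{|A|-1}{j-1}$$
is divisible by $|G|$. Each polynomial therefore takes the same value at $0^m$ and at the indicator vector of $A$. So the program does not compute OR.

(3) The class CC⁰ consists of the functions computed by constant-depth, polynomial-size circuits of $\mathrm{MOD}_q$ gates, for a fixed $q$, and gates of bounded fan-in. Allowing AND and OR gates of unbounded fan-in gives ACC⁰. The two classes coincide exactly when OR is in CC⁰.

A function is in CC⁰ if and only if, for some solvable group, there are $1$-local programs of polynomial length whose product determines its value [3, 14]. If OR is in CC⁰, we append to such a program the inverse of its product at $0^m$ and apply Lemma 19.

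Conversely, suppose that $L_G$ has an NC⁰ proof system for a solvable $G$. By Lemma 20, OR is computed by an NC⁰ map followed by a product of polynomially many elements of $G$. Hence OR is in CC⁰. ∎

**Remark 21.** Neither condition of Definition 9 is exact for all regular languages under unrestricted fan-out. Let $G$ be nontrivial. For $L_G$ we have $S=M$, and $\pi$ factors through $\eta$. Two words that each contain at least two letters $\#$ have the same value exactly when they have the same product.

It follows that $L_G$ has echoes, namely $f\eta(\#\#g)f$ and $e\eta(\#\#g)e$ for suitable $g\in G$. It does not have idempotent echoes. Indeed, in the frame $(1,1,\eta(\#),1,1)$ every echo must have a product different from $1$, whereas $\pi$ maps every idempotent to $1$.

Thus $L_{\mathbb Z_2}$ has echoes but no NC⁰ proof system. The language $L_{A_5}$ has an NC⁰ proof system, but none of bounded fan-out.

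## 7 Conclusion

We refuted the conjectured description of the regular languages with NC⁰ proof systems. Idempotent echoes give an exact and decidable criterion for bounded fan-out, and for unrestricted fan-out when the language is locally in $\mathbf{DA}$.

An explicit classification of all regular languages would decide whether CC⁰ = ACC⁰. This does not rule out a conditional classification, or a proof of undecidability. In particular, the following question from [11] remains.

**Open question.** Is it decidable whether a given regular language has an NC⁰ proof system?

The barrier of Theorem 4 relies on groups in the syntactic monoid, which suggests a more restricted target.

**Open question.** Which star-free languages have NC⁰ proof systems?
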